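\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FN}{F_{\mathcal N}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{center}
\LARGE The exact price of adaptation for bump detection\\ in heterogeneous Gaussian regression
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the detection of an interval of $m$ out of $n$ Gaussian observations on which the mean shifts and the variance may increase. We construct a test that knows none of the parameters and has the same limiting power as an oracle that knows everything except which of $\lfloor n/m\rfloor$ blocks carries the bump. This holds uniformly over all heights and all variance increases as soon as $m/n\to0$. It confirms one conjecture of Enikeeva, Munk and Werner and refutes another.

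We then determine the remaining cost of adaptation. Over all bumps with $\log(n/m)\ge\ell$, and under a mild upper bound on $\ell$, the minimax loss of power at level $\alpha$ is
\[
\frac{1-\alpha}{4\sqrt{\pi\ell}}\,\bigl(7\log\ell-2\log\log\ell+O(1)\bigr).
\]
We also find the sharp detection boundary when the variance decreases. In that case an unknown height can change the leading constant.
\end{abstract}

{\it Keywords:} minimax testing, adaptation, multiscale scan statistic, heterogeneous Gaussian regression.\\[0.1cm]
{\it AMS classification numbers:} Primary 62G10, 62C20, Secondary 62G08, 60G15.

\section{Introduction}\label{sec:intro}

Let the data $Y=(Y_1,\dots,Y_n)$ be generated by
\begin{equation}\label{eq:model}
Y_i=\mu_0+\Delta 1_I(i)+\bigl(\sigma_0^2+\sigma^2 1_I(i)\bigr)^{1/2}Z_i,\qquad i=1,\dots,n,
\end{equation}
where the $Z_i$ are independent standard normal variables and $I$ is a set of $m$ consecutive indices. The task is to decide whether a bump is present, that is, to test $\Delta=\sigma=0$. This is the \textbf{heterogeneous bump regression (HBR)} model of Enikeeva, Munk and Werner \cite{emw}.

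They found the detection boundary in three regimes, assuming that $I$ belongs to a grid and that all other parameters are known. When $\Delta$ is unknown, their upper and lower bounds differ by a constant factor in two of the regimes. The bounds also differ when $\sigma$ and $\Delta$ stay bounded and $\sigma\not\to0$. We close these gaps, remove all knowledge of the parameters, and compute how much power must be given up for doing so.

\subsection{Applications}

The model was motivated in \cite{emw} by ion channel recordings, where an open channel is noisier than a closed one, and by genomic and financial data. In such applications the duration and the position of an event are not known beforehand. An event may also be quieter than its background, as when an open channel closes briefly. We therefore treat decreasing variances as well.

\subsection{Detailed setting and scope of this paper}

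We measure the bump in units of the baseline and write
\[
\delta=\frac{\Delta}{\sigma_0},\qquad \kappa=\frac{\sigma}{\sigma_0},\qquad v=1+\kappa^2,\qquad \theta=(\delta,v),\qquad L=\log\frac nm .
\]
In the notation of \cite{emw}, $m=n|I_n|$ and $L=-\log|I_n|$. Let $\PP_{I,\theta}$ be the law under which the $Y_i$ are independent, $\mathcal N(\delta,v)$ on $I$ and $\mathcal N(0,1)$ elsewhere. This makes sense for every $v>0$. Let $\PP_0$ be the law without a bump. Tests $\Phi$ may be randomized. A test has level $\alpha\in(0,1)$ if $\EE_0\Phi\le\alpha$, and its type II error is $\beta(\Phi;I,\theta)=\EE_{I,\theta}(1-\Phi)$.

Our lower bounds apply to all such tests, so they hold even if $\mu_0$ and $\sigma_0$ are known. Our adaptive tests are invariant under increasing affine maps of the data, so their level and power do not depend on $\mu_0$ and $\sigma_0$.

The benchmark is the testing problem of \cite{emw}. Let $\cA_m$ consist of the $N=\lfloor n/m\rfloor$ blocks $((r-1)m,rm]$, $1\le r\le N$. The \textbf{oracle error} is
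\[
\beta^*(m,\theta)=\inf_{\Phi}\ \max_{I\in\cA_m}\beta(\Phi;I,\theta),
\]
where the infimum runs over tests of level $\alpha$. The oracle may thus choose its test according to $m$ and $\theta$. An adaptive test must handle all parameters and all intervals at once. We measure the price of adaptation by the \textbf{minimax regret}
\[
R_n(\ell)=\inf_\Phi\ \sup\bigl\{\beta(\Phi;I,\theta)-\beta^*(\#I,\theta):\ \log(n/\#I)\ge\ell,\ \delta\in\mathbb R,\ v\ge1\bigr\}.
\]

\subsection{Analytical tools and literature review}

\paragraph{Tools.} The lower bounds use the truncated second moment method, see Ingster \& Suslina \cite{is03}. The upper bounds use scale-dependent thresholds, which go back to D\"umbgen \& Spokoiny \cite{ds01}. We apply a weighted union bound over a sparse set of windows, as in Rivera \& Walther \cite{rw13} and Walther \& Perry \cite{wp22}. On both sides we gain a factor $\sqrt L$ from anti-concentration of the log-likelihood ratio, a device used for channel coding by Polyanskiy, Poor \& Verd\'u \cite{ppv10}.

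\paragraph{Literature review.} For constant variance, the likelihood ratio of the problem with $N$ disjoint blocks was studied by Burnashev \& Begmatov \cite{bb90}. The boundary $m\delta^2=2L$ is attained adaptively in \cite{ds01,cw13,fms14}. The closest work on limiting power is by Sharpnack \& Arias-Castro \cite{sac16}. For known constant variance and $m/\log n\to\infty$ they obtain the limiting power of several scan tests, and show that an adaptive scan matches the scan of known width if the bump is not too long. Their critical values contain iterated logarithms of the kind seen below, but they do not show that these are necessary. Walther \& Perry \cite{wp22} point out that the existing optimality theory is too coarse to see such terms. We know of no earlier lower bound of this precision for the multiscale problem, even with constant variance.

K\"onig, Munk \& Werner \cite{kmw20} treat one-parameter exponential families with known baseline and windows much longer than $\log^{12}n$. Pein, Sieling \& Munk \cite{psm17} treat the variance as a nuisance parameter. Fisch, Eckley \& Fearnhead \cite{fef18} standardize the data and then search for joint changes in mean and variance, as we do. They prove consistency, but no sharp boundary.

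\subsection{Organization of the paper}

Section \ref{sec:overview} states the main results. Section \ref{sec:method} contains the general lower bound and defines the tests. Sections \ref{sec:lower} and \ref{sec:upper} give the matching lower and upper bounds, and Section \ref{sec:concl} lists what remains open. The proofs are in the Appendix.

\section{Overview of results}\label{sec:overview}

Throughout, $C$, $c_0$ and $L_0$ are positive constants that depend only on $\alpha$ and may change from line to line. The same applies to the constants in $O(\cdot)$. The standard normal distribution function is $\FN$. Put
\[
\psi(u)=u-1-\log u,\qquad D=\frac{\delta^2+\psi(v)}2,\qquad V=\delta^2v+\frac{(v-1)^2}2 .
\]
Thus $D$ is the Kullback--Leibler divergence of $\mathcal N(\delta,v)$ from $\mathcal N(0,1)$. Under $\PP_{I,\theta}$, the log-likelihood ratio $\Lambda_I=\log(d\PP_{I,\theta}/d\PP_0)$ is distributed as
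\begin{equation}\label{eq:W}
W_m=mD+\sum_{i=1}^m\Bigl(\frac{v-1}2(Z_i^2-1)+\delta\sqrt v\,Z_i\Bigr),
\end{equation}
which has mean $mD$ and variance $mV$. We write $F_{m,\theta}$ for its distribution function.

\begin{theorem}\label{thm:main}
For every $n$ there is an affine invariant test $\Phi^*$ of exact level $\alpha$, depending only on $n$ and $\alpha$, such that (a) and (b) hold for all $\delta\in\mathbb R$, all $v\ge1$ and all intervals $I$ with $L\ge L_0$.
\begin{enumerate}
\item[(a)] The oracle error satisfies
\[
\beta^*(m,\theta)=(1-\alpha)\,F_{m,\theta}\bigl(L-\tfrac12\log L\bigr)+O(L^{-1/2}).
\]
\item[(b)] The adaptive test satisfies
\[
\beta(\Phi^*;I,\theta)\le\beta^*(m,\theta)+\frac{1-\alpha}{4\sqrt{\pi L}}\bigl(7\log L+4\log\log L+C\bigr).
\]
\end{enumerate}
The leading term in (b) is optimal. More precisely:
\begin{enumerate}
\item[(c)] If $\ell\ge L_0$ and $\log n\ge\ell+2\ell/\log\ell$, then
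\[
R_n(\ell)=\frac{1-\alpha}{4\sqrt{\pi\ell}}\bigl(7\log\ell-2\log\log\ell+O(1)\bigr).
\]
\end{enumerate}
\end{theorem}

Part (c) covers, for instance, the class of all bumps of length at most $n^p$, for any fixed $0<p<1$. Parts (a) and (b) involve no distinction between regimes, and they allow bumps of a single observation.

\paragraph{The detection boundary.} In the next two statements $m$ and $\theta$ depend on $n$.

\begin{corollary}\label{cor:limit}
Let $m/n\to0$, $v\ge1$ and $\theta\ne(0,1)$. Both $\beta^*(m,\theta)$ and $\max_{\#I=m}\beta(\Phi^*;I,\theta)$ equal $(1-\alpha)F_{m,\theta}(L)+o(1)$. If $m\to\infty$ or $v$ is bounded, both equal
\[
(1-\alpha)\,\FN\Bigl(\frac{L-mD}{\sqrt{mV}}\Bigr)+o(1).
\]
In particular, for bounded $v$ they tend to $0$ if and only if $\sqrt{mD}-\sqrt L\to\infty$, and to $1-\alpha$ if and only if $\sqrt{mD}-\sqrt L\to-\infty$.
\end{corollary}

So for bounded $v$ the boundary is $mD=L$, whether or not the parameters are known. As $\kappa\to0$ we have $2D=(\delta^2+\kappa^4/2)(1+O(\kappa^2))$. This gives the constants in Table \ref{tab} for the dominant mean, equilibrium and dominant variance regimes of \cite{emw} (DMR, ER and DVR).

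\begin{table}[!htb]
\caption{Critical values of the quantity in the second column.}\label{tab}
\centering\small
\begin{tabular}{lccc}
\toprule
regime & quantity & upper bound in \cite{emw} & exact value, all unknown\\
\midrule
DMR: $\kappa^2/\delta\to0$ & $\delta\sqrt{m/L}$ & $\sqrt2$ & $\sqrt2$\\[0.15cm]
ER: $\kappa^2/\delta\to c\in(0,\infty)$ & $\delta\sqrt{m/L}$ & $\dfrac{c+\sqrt{2+3c^2}}{1+c^2}$ & $\dfrac2{\sqrt{2+c^2}}$\\[0.35cm]
DVR: $\kappa^2/\delta\to\infty$ & $\kappa^2\sqrt{m/L}$ & $1+\sqrt3$ & $2$\\
\midrule
$\kappa>0$ fixed, $\delta\to0$ & $\sqrt{m/L}$ & $\dfrac{1+\sqrt{1+2\kappa^2}}{\kappa^2}$ & $\sqrt{2/\psi(1+\kappa^2)}$\\[0.3cm]
$\kappa>0$ and $\delta>0$ fixed & $\sqrt{m/L}$ & not matching & $D^{-1/2}$\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.9\textwidth}{In the first three rows $\kappa\to0$, and the bound from \cite{emw} is the one for unknown $\Delta$. In the last two rows it is the one for known $\Delta$.}
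\end{table}

This settles several questions raised in \cite{emw}. Their lower bounds for non-vanishing $\kappa$ are sharp, as they conjectured. The adaptive constant $1+\sqrt3$, which they expected to be sharp, is not. Their lower bounds remain sharp for arbitrary location and unknown $m$, $\sigma_0$ and $\sigma$, and also when $\sigma=0$ is allowed.

For unbounded $v$ there need not be a sharp threshold. If $m$ is fixed, $\delta=0$ and $v/L\to x\in(0,\infty)$, then \eqref{eq:W} gives $F_{m,\theta}(L)\to\PP(\chi^2_m\le2/x)$. This is why Theorem \ref{thm:main} is stated in terms of $F_{m,\theta}$.

\paragraph{Decreasing variance.} For $v<1$, not knowing the height costs one degree of freedom. Define
\[
K=\frac{m\delta^2+(m-1)\psi(v)}2=mD-\frac{\psi(v)}2 .
\]

\begin{theorem}\label{thm:drop}
Let $m/n\to0$ and $0<v\le1$. The oracle boundary is $mD=L$, and the adaptive boundary is $K=L$. More precisely:
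\begin{enumerate}
\item[(a)] $\beta^*(m,\theta)\to0$ if $\sqrt{mD}-\sqrt L\to\infty$, and $\beta^*(m,\theta)\to1-\alpha$ if $\sqrt{mD}-\sqrt L\to-\infty$.
\item[(b)] If $\sqrt K-\sqrt L\to\infty$, then $\max_{\#I=m}\beta(\Phi^*;I,\theta)\to0$.
\item[(c)] Let $\sqrt K-\sqrt L\to-\infty$ and let $u_n\to\infty$, however slowly. For any tests $\Phi_n$ of level $\alpha$ there are $I_n\in\cA_m$ and $\delta_n'$ with $|\delta_n'-\delta|\le u_n/\sqrt m$ and $\liminf\beta(\Phi_n;I_n,(\delta_n',v))\ge1-\alpha$.
\end{enumerate}
\end{theorem}

For example, fix $m\ge2$ and let $\delta=0$ and $v=n^{-x}$. The critical exponent is $x=2/m$ for the oracle and $x=2/(m-1)$ when the height is unknown. Between these exponents the regret tends to $1-\alpha$. Hence the condition $v\ge1$ in Theorem \ref{thm:main} cannot be dropped.

\section{General methodological results}\label{sec:method}

\subsection{Lower bounds}

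\begin{lemma}\label{lem:mix}
Let $Q_\gamma=e^{\Lambda_\gamma}\PP_0$ be finitely many probability measures, $w_\gamma$ probability weights and $\tau_\gamma$ real numbers. Put $U_\gamma=e^{\Lambda_\gamma}1\{\Lambda_\gamma\le\tau_\gamma\}$. Every test of level $\alpha$ satisfies
\[
\sum_\gamma w_\gamma\EE_{Q_\gamma}(1-\Phi)\ge(1-\alpha)\sum_\gamma w_\gamma Q_\gamma(\Lambda_\gamma\le\tau_\gamma)-\Bigl(\Var_0\sum_\gamma w_\gamma U_\gamma\Bigr)^{1/2}.
\]
\end{lemma}

\subsection{Upper bounds}

\paragraph{Local statistic.} For $x\in\mathbb R^n$ and an interval $B$ of $k$ indices, let $\bar x_B$ be the mean of $x$ on $B$ and $s_B^2=(k-1)^{-1}\sum_{i\in B}(x_i-\bar x_B)^2$. Set
\[
G_B(x)=\frac k2\,\bar x_B^2+\frac{k-1}2\,\psi(s_B^2),
\]
omitting the second term if $k=1$. That term is the log-likelihood ratio statistic of the residuals, as in restricted maximum likelihood.

\paragraph{Windows.} For $0\le j\le\log_2n$ let $\lambda_j=5+\log(n/2^j)$, and let $d_j$ be the largest power of two not exceeding $\max(1,2^j/\lambda_j)$. Define
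\[
\cJ_j=\bigl\{(a,b]:\ a,b\in d_j\mathbb Z,\ \ 0\le a<b\le n,\ \ 2^{j-1}<b-a\le2^{j+1}\bigr\}.
\]
This family contains all dyadic blocks $(r2^j,(r+1)2^j]\subset(0,n]$.

Given $I$, choose $j$ with $2^j\le m<2^{j+1}$ and move both endpoints of $I$ inwards to the nearest multiples of $d_j$. At most $2(d_j-1)\le2^{j+1}/\lambda_j$ points are lost. We call the result the \emph{inner window} $J$ of $I$. It satisfies
\begin{equation}\label{eq:inner}
J\in\cJ_j,\qquad J\subset I,\qquad m-\#J\le 2m/L,\qquad L+5\le\lambda_j\le L+6 .
\end{equation}

\paragraph{The tests.} Let $t_j=\lambda_j+2\log\lambda_j-\log q_j$, with one of the two choices of weights
\begin{equation}\label{eq:weights}
q_j=\frac1{\lambda_j\log^2\lambda_j}\qquad\text{or}\qquad q_j=\frac1{\lambda_j\log^2\lambda_j}+\frac{\log\ell}\ell\,\ell^{-|\lambda_j/\ell-1|/2}\quad(\ell\ge3).
\end{equation}
In both cases $\sum_jq_j\le C$ and $\lambda_j\le t_j\le C\lambda_j$, uniformly in $\ell$. Put
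\[
T(x)=\max_j\max_{B\in\cJ_j}\bigl(G_B(x)-t_j\bigr).
\]
Let $X=(Y-\bar Y)/S$, where $\bar Y$ is the mean of all observations and $S^2=n^{-1}\sum_i(Y_i-\bar Y)^2$. Let $U$ be uniform on $[0,1]$ and independent of $Y$. We reject if
\[
T(X)+U>c_\alpha,
\]
where $c_\alpha$ is chosen so that the level is exactly $\alpha$. The null law of $T(X)+U$ involves no unknown parameter, and adding $U$ ensures that it has a density bounded by $1$. The first choice in \eqref{eq:weights} defines $\Phi^*$ and the second defines $\Phi^\ell$.

The next theorem reduces the analysis to a single window with known baseline. The factor $1-\alpha$ comes from rejections that are not caused by the bump. It has to be retained to obtain the exact power.

\begin{theorem}\label{thm:reduction}
Let $\Phi$ be $\Phi^*$ or $\Phi^\ell$. For all $\delta\in\mathbb R$, all $v>0$ and all $I$ with $L\ge L_0$ and inner window $J\in\cJ_j$,
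\[
\beta(\Phi;I,\theta)\le(1-\alpha)\,\PP_{I,\theta}\bigl(G_J(Y)\le t_j+C\bigr)+C/L .
\]
\end{theorem}

\section{Lower bounds for the type II error}\label{sec:lower}

\subsection{Known parameters}

\begin{theorem}\label{thm:low_oracle}
If $v\ge1$ and $L\ge L_0$, then $\beta^*(m,\theta)\ge(1-\alpha)F_{m,\theta}(L-\frac12\log L)-C/\sqrt L$.
\end{theorem}

\subsection{Unknown parameters}

\begin{theorem}\label{thm:low_adapt}
Let $\ell\ge L_0$ and $\log n\ge\ell+2\ell/\log\ell$. For every test $\Phi$ of level $\alpha$ there are an interval $I$ with $L\ge\ell$ and parameters $\delta>0$, $v>1$ such that
\[
\beta(\Phi;I,\theta)-\beta^*(m,\theta)\ge\frac{1-\alpha}{4\sqrt{\pi\ell}}\bigl(7\log\ell-2\log\log\ell-C\bigr).
\]
\end{theorem}

The proof shows where the constants come from. It uses about $\ell^{7/2}/\log\ell$ times as many nearly orthogonal alternatives as the oracle faces. Each endpoint of $I$ contributes a factor $\ell$. The way the signal is split between mean and variance contributes $\sqrt\ell$, and the order of magnitude of $m$ contributes $\ell/\log\ell$. The logarithm of the total is then multiplied by $1/(2\sqrt{\pi\ell})$, which is the density of $\Lambda_I$ at the detection boundary.

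\section{Upper bounds for the type II error}\label{sec:upper}

\subsection{Known parameters}

\begin{theorem}\label{thm:up_oracle}
If $v\ge1$ and $L\ge L_0$, then $\beta^*(m,\theta)\le(1-\alpha)F_{m,\theta}(L-\frac12\log L)+C/\sqrt L$.
\end{theorem}

\subsection{Adaptation}

\begin{theorem}\label{thm:up_adapt}
Let $v\ge1$ and $L\ge L_0$. Both $\Phi=\Phi^*$ and $\Phi=\Phi^\ell$ satisfy
\begin{equation}\label{eq:up1}
\beta(\Phi;I,\theta)-\beta^*(m,\theta)\le\frac{1-\alpha}{4\sqrt{\pi L}}\bigl(7\log L+4\log\log L+C\bigr).
\end{equation}
If $L\ge\ell\ge L_0$, then moreover
\begin{equation}\label{eq:up2}
\beta(\Phi^\ell;I,\theta)-\beta^*(m,\theta)\le\frac{1-\alpha}{4\sqrt{\pi\ell}}\bigl(7\log\ell-2\log\log\ell+C\bigr).
\end{equation}
\end{theorem}

The four theorems of Sections \ref{sec:lower} and \ref{sec:upper} together are Theorem \ref{thm:main}.

\section{Conclusions and future work}\label{sec:concl}

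\paragraph{Summary.} In the HBR model, ignorance of the parameters affects neither the detection boundary nor the limiting power. It first appears at order $\log L/\sqrt L$, and its minimax size is determined up to $O(L^{-1/2})$. For decreasing variance the same test attains the adaptive boundary, which can differ from that of the oracle.

\paragraph{Open issues and extensions.} We have not identified the $O(1)$ term in Theorem \ref{thm:main}(c), and our bounds are informative only for large $L$. For $v<1$ we determine the boundary but not the exact regret. The question in \cite{emw} about optimal constants for multiple jumps is not treated here.

\appendix

\section{Distributional inequalities}

From $\psi(u)=\int_1^u(1-1/y)\,dy$ we get $\psi(u)\ge(u-1)^2/(2\max(1,u))$ for all $u>0$, and $\psi(u)\le(u-1)^2/2$ for $u\ge1$. Consequently
\begin{gather}
|u-1|\le\sqrt{2\psi(u)}+2\psi(u),\label{eq:psi}\\
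2D\le V\le2vD\quad\text{if }v\ge1,\qquad V\le2D\quad\text{if }v\le1.\label{eq:VD}
\end{gather}
Also $v\le4D+2$, since $\log v\le v/2$.

The first lemma is an instance of the method of Nourdin \& Peccati \cite{np09}.

\begin{lemma}\label{lem:clt}
Let $H=\sum_i(a_i(Z_i^2-1)+b_iZ_i)$ be a finite sum with variance $s^2=\sum_i(2a_i^2+b_i^2)>0$. Then $\sup_x|\PP(H\le sx)-\FN(x)|\le3\max_i|a_i|/s$.
\end{lemma}

\begin{proof}
The equation $g'(y)-yg(y)=1\{y\le x\}-\FN(x)$ has a bounded Lipschitz solution with $|g'|\le1$ \cite[Lemma 2.3]{cgs11}. Gaussian integration by parts gives
\[
\EE[(H/s)g(H/s)]=s^{-2}\,\EE[\Gamma g'(H/s)],\qquad \Gamma=\sum_i(a_iZ_i+b_i)(2a_iZ_i+b_i).
\]
So the distance is at most $\EE|1-\Gamma/s^2|$. Finally, $\EE\Gamma=s^2$ and $\Var\Gamma=\sum_i(8a_i^4+9a_i^2b_i^2)\le9s^2\max_ia_i^2$.
\end{proof}

\begin{lemma}\label{lem:anti}
For all $m\ge1$, $\delta\in\mathbb R$, $v\ge1$, $t\ge16$ and $h>0$,
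\begin{equation}\label{eq:anti}
F_{m,\theta}(t+h)-F_{m,\theta}(t)\le\frac{(1+Ct^{-1/4})\,h}{2\sqrt{\pi t}}+\frac C{\sqrt t}.
\end{equation}
For $t\ge32$,
\begin{equation}\label{eq:trunc}
\EE\bigl[e^{W_m};W_m\le t\bigr]\le\frac{Ce^t}{\sqrt t},\qquad \PP_0(\Lambda_I>t)=\EE\bigl[e^{-W_m};W_m>t\bigr]\le\frac{Ce^{-t}}{\sqrt t}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v\ge9$, and put $a=(v-1)/2\ge4$. Completing the square in \eqref{eq:W} gives $W_m=aR^2-w$. Here $R^2$ is noncentral $\chi^2_m$ and $w=m\delta^2/(2(v-1))+\frac m2\log v\ge0$. The law of $R$ is a Poisson mixture of central $\chi_d$ laws. The $\chi_d$ density $f$ has its mode at $r_0=\sqrt{d-1}$, where $(\log f)'=0$, and $(\log f)''\ge-2$ on $[r_0,\infty)$. Hence $1\ge f(r_0)\int_0^\infty e^{-y^2}dy$, that is, $f\le2/\sqrt\pi$. Therefore the density of $W_m$ at $y>0$ is at most $1/\sqrt{\pi ay}\le1/(2\sqrt{\pi y})$, which proves \eqref{eq:anti}.

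Now let $v<9$, so that $2D\le V\le18D$. If $mD\ge t-t^{3/4}$, then $mV\ge2(t-t^{3/4})\ge t$. Lemma \ref{lem:clt} bounds the left side of \eqref{eq:anti} by $h/\sqrt{2\pi mV}+C/\sqrt t$, which suffices. If $mD<t-t^{3/4}$, Chebyshev's inequality gives $\PP(W_m>t)\le mV/t^{3/2}\le18/\sqrt t$.

For \eqref{eq:trunc}, split the range of $W_m$ above $t/2$ into unit intervals and apply \eqref{eq:anti} to each. The range below $t/2$ contributes at most $e^{t/2}$ to the first expectation.
\end{proof}

\begin{lemma}\label{lem:union}
For every level $j$, every interval $A\subset\{1,\dots,n\}$ and every $u\in\mathbb R$,
\[
\sum_{B\in\cJ_j,\ B\cap A\ne\emptyset}\PP_0\bigl(G_B(Y)>t_j+u\bigr)\le C\,\frac{\#A+2^j}n\,q_j\,(1+|u|)e^{-u}.
\]
In particular, $\PP_0(T(Y)>u)\le C(1+|u|)e^{-u}$.
\end{lemma}

\begin{proof}
We first show that for $\#B=k$ and all real $t$,
\begin{equation}\label{eq:tail}
\PP_0(G_B(Y)>t)\le Ce^{-t}\Bigl(1+\sqrt{(1+|t|)/k}\Bigr).
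\end{equation}
This is clear if $k=1$ or $t\le0$. Otherwise put $d=k-1$, $y=s_B^2$ and $r=\operatorname{sign}(y-1)\sqrt{d\psi(y)}$. Then $2G_B=\xi^2+r^2$, where $\xi$ is standard normal and independent of $r$. By Stirling's inequality, the density of $y\sim\chi_d^2/d$ is at most $\sqrt{d/(4\pi)}\,y^{-1}e^{-r^2/2}$. Since $dy/dr=2ry/(d(y-1))$, the density of $r$ is at most
\[
\frac{\sqrt{\psi(y)}}{\sqrt\pi\,|y-1|}\,e^{-r^2/2}\le C\bigl(1+|r|/\sqrt d\bigr)e^{-r^2/2}.
\]
Here we used $\psi(y)\le2(y-1)^2$ for $y\ge1/2$, and $|y-1|\ge1/2$ otherwise. Integrating in polar coordinates gives \eqref{eq:tail}.

Counting right endpoints and lengths, the number of windows in the sum is at most
\[
C(\#A+2^j)\frac{2^j}{d_j^2}\le C\,\frac{\#A+2^j}n\,e^{\lambda_j}\min(2^j,\lambda_j)^2.
\]
By \eqref{eq:tail}, each term is at most $C(1+|u|)e^{-t_j-u}(1+\sqrt{\lambda_j/2^j})$. The claim follows from $\min(2^j,\lambda_j)^2(1+\sqrt{\lambda_j/2^j})\le2\lambda_j^2$ and $e^{\lambda_j-t_j}\lambda_j^2=q_j$.
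\end{proof}

\section{Proofs of Section \ref{sec:method}}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Put $\bar U=\sum_\gamma w_\gamma U_\gamma$. The left side is at least $\EE_0[(1-\Phi)\bar U]\ge(1-\alpha)\EE_0\bar U-\EE_0|\bar U-\EE_0\bar U|$. Moreover, $\EE_0U_\gamma=Q_\gamma(\Lambda_\gamma\le\tau_\gamma)$.
\end{proof}

Call $x'$ an \emph{$\eps$-image} of $x$ if $x_i'=(1+a)x_i+b$ for all $i$, with $|a|,|b|\le\eps\le1/2$.

\begin{lemma}\label{lem:affine}
If $x'$ is an $\eps$-image of $x$ and $\#B=k$, then
\[
G_B(x')\le G_B(x)+C(\eps\sqrt k+\eps^2k)\bigl(1+G_B(x)\bigr).
\]
For $B\in\cJ_j$ we have $\eps\sqrt k\le C\eps\sqrt n\,e^{-\lambda_j/2}$.
\end{lemma}

\begin{proof}
The mean term is handled by $\sqrt k\,|\bar x_B'|\le(1+\eps)\sqrt k\,|\bar x_B|+\eps\sqrt k$. For the variance term put $z=(1+a)^2$ and $s=s_B(x)$. Then
\[
\psi(zs^2)=\psi(s^2)+\psi(z)+(z-1)(s^2-1).
\]
Here $\psi(z)\le C\eps^2$ and $|z-1|\le3\eps$. By \eqref{eq:psi},
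\begin{equation}\label{eq:sG}
(k-1)|s^2-1|\le2\sqrt{kG_B(x)}+4G_B(x).
\end{equation}
These bounds give the first claim. The second follows from $k\le2^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We take $L_0$ large. Note that $n\ge e^L$.

\smallskip\noindent\emph{Step 1: the critical value is bounded.} Since $G_B\ge0$ and the top level has $\lambda_j\le6$, we always have $T\ge-C$. By Lemma \ref{lem:union} and Chebyshev's inequality there is $M=M(\alpha)\ge1$ such that, with $\PP_0$-probability greater than $1-\alpha$,
\[
T(Y)\le M\qquad\text{and}\qquad\Bigl|\sum_i Y_i\Bigr|+\Bigl|\sum_i(Y_i^2-1)\Bigr|\le M\sqrt n .
\]
On this event $X$ is a $(CM/\sqrt n)$-image of $Y$. Lemma \ref{lem:affine} then gives $T(X)\le CM^3$, because $\lambda e^{-\lambda/2}$ is bounded. Thus $|c_\alpha|\le C$.

\smallskip\noindent\emph{Step 2: a coupling.} Let $Y\sim\PP_{I,\theta}$. Form $Y^0$ by replacing the coordinates in $I$ with fresh standard normal variables. Then $Y^0\sim\PP_0$, and $Y^0$ is independent of $(Y_i)_{i\in I}$. Let $X^0=(Y^0-\bar Y^0)/S^0$ be its standardization. Let $E$ be the event on which
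\begin{enumerate}
\item[(E1)] $|\sum_iY_i^0|+|\sum_i((Y_i^0)^2-1)|\le L\sqrt n$;
\item[(E2)] $T(Y^0)\le L$;
\item[(E3)] $G_B(Y^0)\le t_p-L/8$ for every level $p$ with $\lambda_p\ge L/2$ and every $B\in\cJ_p$ that meets $I$.
\end{enumerate}
In (E3) we have $(m+2^p)/n\le Ce^{-L/2}$. Hence Chebyshev's inequality and Lemma \ref{lem:union} give $\PP(E^c)\le C/L$. We claim that on $E\cap\{T(X)\le c_\alpha\}$,
\begin{equation}\label{eq:claim}
G_J(Y)\le t_j+C\qquad\text{and}\qquad T(X^0)\le T(X)+C/L .
\end{equation}
Given this claim, acceptance together with $E$ implies both $G_J(Y)\le t_j+C$ and $T(X^0)+U\le c_\alpha+C/L$. These two events are independent. The second has probability at most $1-\alpha+C/L$, since $T(X^0)+U$ has density at most $1$. This proves the theorem.

It remains to prove \eqref{eq:claim}. We work on $E\cap\{T(X)\le c_\alpha\}$, and the rest of the argument is deterministic.

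\smallskip\noindent\emph{Step 3: acceptance bounds the sums over $I$.} Let $N_I(x)$ be the maximum of $|\sum_{i\in A}x_i|+|\sum_{i\in A}(x_i^2-1)|$ over intervals $A\subset I$. We show that
\begin{equation}\label{eq:NI}
T(x)\le L\quad\Longrightarrow\quad N_I(x)\le CL\sqrt m .
\end{equation}
Let $B$ be a dyadic block of length $k=2^{j-r}$, $r\ge0$. Then $G_B(x)\le C(L+r)$. We have $|\sum_Bx_i|\le\sqrt{2kG_B(x)}$ and
\begin{equation}\label{eq:sumsq}
\sum_{i\in B}(x_i^2-1)=k\bar x_B^2-1+(k-1)(s_B^2-1).
\end{equation}
By \eqref{eq:sG}, both sums are at most $C\sqrt k\,(L+r)$ in absolute value. Every interval $A\subset I$ is a disjoint union of such blocks, with at most two for each $r$. Summing over $r$ gives \eqref{eq:NI}.

This applies to $X$ and to $Y^0$. An $\eps$-image $x'$ of $x$ satisfies $N_I(x')\le C(N_I(x)+\eps m)$. By (E1), $X^0$ and $Y^0$ are $(CL/\sqrt n)$-images of each other. Hence $N_I(X^0)\le CL\sqrt m$ as well.

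\smallskip\noindent\emph{Step 4: the two standardizations are close.} For $x=X$ and $x=X^0$ we have $\sum_ix_i=\sum_i(x_i^2-1)=0$. By Step 3, the empirical mean and variance of $(x_i)_{i\notin I}$ are within $C\eps_1$ of $0$ and $1$, where
\[
\eps_1=L\sqrt m/n=Le^{-L/2}/\sqrt n .
\]
The vector $X'=(Y-\bar Y^0)/S^0$ is an increasing affine function of $X$, and it equals $X^0$ outside $I$. Comparing means and variances outside $I$ shows that $X'$ is a $C\eps_1$-image of $X$. Thus $N_I(X')\le CL\sqrt m$. For $B\in\cJ_p$ we have $G_B(X)\le C\lambda_p$, so Lemma \ref{lem:affine} gives
\begin{equation}\label{eq:Xprime}
G_B(X')\le G_B(X)+CLe^{-L/2}\qquad\text{for all windows }B.
\end{equation}
Furthermore, $Y=S^0X'+\bar Y^0$ is a $(CL/\sqrt n)$-image of $X$. Lemma \ref{lem:affine} gives $G_J(Y)\le G_J(X)+CL^2e^{-L/2}\le t_j+C$. This is the first half of \eqref{eq:claim}.

\smallskip\noindent\emph{Step 5: all windows of $X^0$.} Let $B\in\cJ_p$ and $k=\#B$. We show that $G_B(X^0)-t_p\le T(X)+C/L$. There are three cases.

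If $B$ does not meet $I$, then $G_B(X^0)=G_B(X')$, and \eqref{eq:Xprime} applies.

If $B$ meets $I$ and $\lambda_p\ge L/2$, then (E3) and Lemma \ref{lem:affine} give
\[
G_B(X^0)-t_p\le-L/8+CL^2e^{-L/4}.
\]
This is less than $T(X)$, since $T\ge-C$.

Finally let $\lambda_p<L/2$, so that $k\ge me^{L/2}$. By \eqref{eq:Xprime}, $G_B(X')\le CL$. For $x=X'$ this gives $\sqrt k\,|\bar x_B|\le C\sqrt L$ and, by \eqref{eq:sG}, $|s_B^2-1|\le C\sqrt{L/k}$. Now pass from $X'$ to $X^0$. The sums of $x_i$ and $x_i^2$ over $B$ change by at most $CL\sqrt m\le CLe^{-L/4}\sqrt k$. Hence $k\bar x_B^2$ changes by at most $CL^{3/2}e^{-L/4}$. By \eqref{eq:sumsq}, $s_B^2$ changes by at most $CLe^{-L/4}/\sqrt k$. Between the two values of $s_B^2$ we have $|\psi'|\le C\sqrt{L/k}$. Altogether,
\[
G_B(X^0)\le G_B(X')+CL^{3/2}e^{-L/4}.
\]
Together with \eqref{eq:Xprime}, this completes the proof of \eqref{eq:claim}.
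\end{proof}

\section{Proofs of Section \ref{sec:lower}}

\begin{proof}[Proof of Theorem \ref{thm:low_oracle}]
Apply Lemma \ref{lem:mix} to the $N\ge e^L/2$ blocks, with equal weights and $\tau=L-\frac12\log L$. The $U_\gamma$ are independent under $\PP_0$. By \eqref{eq:trunc}, the variance is at most
\[
N^{-1}\EE\bigl[e^{W_m};W_m\le\tau\bigr]\le Ce^{\tau-L}/\sqrt L=C/L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low_adapt}]
\emph{Step 1: the alternatives.} Let $r_*=\lfloor\ell/(3\log\ell)\rfloor$. For each scale $r=0,\dots,r_*-1$ put
\[
M_r=ne^{-\ell}8^{-r},\qquad e_r=\lceil M_r/\ell\rceil .
\]
The assumption on $n$ gives $M_r\ge e^{\ell/\log\ell}\ge2\ell^3$. An alternative $\gamma$ of scale $r$ consists of an interval $I=(a,b]\subset(0,n]$ and an angle $\omega$, with
\[
a,b\in e_r\mathbb Z,\qquad M_r/2\le m=b-a\le M_r,\qquad \omega\in\ell^{-1/2}\mathbb Z\cap(0,\pi/2).
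\]
Its parameters are
\[
\delta=\rho\cos\omega,\qquad v=1+\sqrt2\,\rho\sin\omega,\qquad\text{where }\rho=\sqrt{2L/m},\quad L=\log(n/m).
\]
Then $\ell\le L\le\ell+\ell/\log\ell$ and $\rho\le C/\ell$. In particular $1<v\le2$, and Taylor's formula gives $mD=L+O(1)$ and $mV=2L+O(1)$. By Lemma \ref{lem:clt},
\begin{equation}\label{eq:linear}
F_{m,\theta}(L+u)=\frac12+\frac u{2\sqrt{\pi\ell}}+O(\ell^{-1/2})\qquad\text{for }|u|\le4\log\ell .
\end{equation}
Up to constant factors, the number $N_r$ of alternatives of scale $r$ is $(n/M_r)\ell^{5/2}$. We give each of them the weight $w_\gamma=1/(r_*N_r)$ and the truncation level
\begin{equation}\label{eq:tau}
\tau_\gamma=-\log w_\gamma-\tfrac12\log\ell=L+3\log\ell-\log\log\ell+O(1).
\end{equation}
Write $\Lambda_\gamma$ for the log-likelihood ratio of $\gamma$ and define $U_\gamma$ as in Lemma \ref{lem:mix}. We will show that
\begin{equation}\label{eq:var}
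\Var_0\sum_\gamma w_\gamma U_\gamma\le C/\ell .
\end{equation}

\smallskip\noindent\emph{Step 2: covariances.} Alternatives with disjoint intervals give independent $U_\gamma$. Let $\gamma$ and $\gamma'$ have intersecting intervals, possibly with $\gamma=\gamma'$. Put
\[
H=\frac{\Lambda_\gamma+\Lambda_{\gamma'}}2,\qquad\bar\tau=\frac{\tau_\gamma+\tau_{\gamma'}}2,\qquad A_{\gamma\gamma'}=\EE_0e^H,\qquad Q=\frac{e^H}{A_{\gamma\gamma'}}\PP_0 .
\]
Then $\EE_0[U_\gamma U_{\gamma'}]\le A_{\gamma\gamma'}\,\EE_Q[e^H;H\le\bar\tau]$.

Up to an additive constant, $H=\sum_i(h_{1i}Y_i+h_{2i}Y_i^2)$, with $h_{1i}\ge0$ and $0\le h_{2i}\le1/4$. For $i\in I$ we have $h_{1i}\ge\delta/(2v)$ and $h_{2i}\ge(v-1)/(4v)$. Under $Q$ the $Y_i$ are independent and normal, with variances $v_i=1/(1-2h_{2i})\in[1,2]$ and means $v_ih_{1i}\ge0$. So under $Q$, the variable $H-\EE_QH$ has the form in Lemma \ref{lem:clt}, with $h_{2i}\le a_i\le1/2$ and $b_i\ge h_{1i}$. Its variance is at least $c_0m\rho^2\ge c_0\ell$. Hence $Q(t<H\le t+1)\le C/\sqrt\ell$ for every real $t$, and $\EE_Q[e^H;H\le\bar\tau]\le Ce^{\bar\tau}/\sqrt\ell$. By \eqref{eq:tau},
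\[
w_\gamma w_{\gamma'}\EE_0[U_\gamma U_{\gamma'}]\le\frac C\ell\sqrt{w_\gamma w_{\gamma'}}\,A_{\gamma\gamma'}\le\frac C\ell(w_\gamma+w_{\gamma'})A_{\gamma\gamma'} .
\]
Thus \eqref{eq:var} follows if $\sum_{\gamma'}A_{\gamma\gamma'}\le C$ for each $\gamma$, where the sum runs over those $\gamma'$ whose interval $I'$ meets $I$.

\smallskip\noindent\emph{Step 3: affinities.} The number $A_{\gamma\gamma'}$ is a Hellinger affinity, so it factorizes over the coordinates. For $v,v'\in[1,2]$, the affinity of $\mathcal N(\delta,v)$ and $\mathcal N(\delta',v')$ is
\[
\Bigl(\frac{2\sqrt{vv'}}{v+v'}\Bigr)^{1/2}\exp\Bigl(-\frac{(\delta-\delta')^2}{4(v+v')}\Bigr)\le\exp\Bigl(-c_0\bigl((\delta-\delta')^2+\tfrac12(v-v')^2\bigr)\Bigr).
\]
Define $g_\gamma\in(\mathbb R^2)^n$ by $g_\gamma(i)=\rho(\cos\omega,\sin\omega)1_I(i)$, so that $\|g_\gamma\|^2=2L\ge2\ell$. Then
\[
A_{\gamma\gamma'}\le e^{-c_0\|g_\gamma-g_{\gamma'}\|^2}\le e^{-4c_0\ell(1-y\cos(\omega-\omega'))},\qquad y=\frac{\#(I\cap I')}{\sqrt{mm'}} .
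\]

If the scales differ, the two lengths differ by a factor of at least $4$, so $y\le1/2$. The number of such $\gamma'$ with $I'$ meeting $I$ is at most $Cr_*8^{r_*}\ell^{5/2}\le Ce^{2\ell/\log\ell}$. Their total contribution is therefore bounded.

Suppose that both alternatives have scale $r$, and let $I'=(a',b']$. Since the intervals meet,
\[
y\le\Bigl(\frac{\#(I\cap I')}{\max(m,m')}\Bigr)^{1/2}\le1-\frac{|a-a'|+|b-b'|}{4M_r}.
\]
Also $\cos(\omega-\omega')\le1-(\omega-\omega')^2/4$. As $e_r\ge M_r/\ell$, we obtain
\[
A_{\gamma\gamma'}\le\exp\Bigl(-c_0\Bigl(\frac{|a-a'|}{e_r}+\frac{|b-b'|}{e_r}+\ell(\omega-\omega')^2\Bigr)\Bigr).
\]
The alternative $\gamma'$ is determined by the three integers $(a-a')/e_r$, $(b-b')/e_r$ and $\sqrt\ell(\omega-\omega')$. So this part of the sum is also bounded, and \eqref{eq:var} holds.

\smallskip\noindent\emph{Step 4: conclusion.} By Lemma \ref{lem:mix}, \eqref{eq:var} and Theorem \ref{thm:up_oracle} (proved independently below), the weighted average of $\beta(\Phi;I,\theta)-\beta^*(m,\theta)$ is at least
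\[
(1-\alpha)\sum_\gamma w_\gamma\Bigl(F_{m,\theta}(\tau_\gamma)-F_{m,\theta}\bigl(L-\tfrac12\log L\bigr)\Bigr)-\frac C{\sqrt\ell}.
\]
By \eqref{eq:linear} and \eqref{eq:tau}, each bracket equals $(\frac72\log\ell-\log\log\ell+O(1))/(2\sqrt{\pi\ell})$. At least one alternative reaches the average.
\end{proof}

\section{Proofs of Section \ref{sec:upper}}

\begin{proof}[Proof of Theorem \ref{thm:up_oracle}]
If $\theta=(0,1)$, then $W_m=0$ and the claim is trivial. Otherwise $\Lambda_I$ has a continuous law. Choose $z$ with $\PP_0(\Lambda_I>z)=p:=1-(1-\alpha)^{1/N}$, and reject if $\max_{I\in\cA_m}\Lambda_I>z$. This test has level $\alpha$, and $\alpha/N\le p\le C/N$. By \eqref{eq:trunc}, $z\le L-\frac12\log L+C$. Since the blocks are independent, the type II error is $(1-\alpha)(1-p)^{-1}F_{m,\theta}(z)$. Now apply \eqref{eq:anti}.
\end{proof}

We need two lower bounds for the local statistic. For $\#B=k$ put $\xi=\sqrt k\,\bar Y_B$ and
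\[
\Lambda_B^{\rm res}=\frac{k-1}2\Bigl(\bigl(1-\tfrac1v\bigr)s_B^2-\log v\Bigr)\le\frac{k-1}2\,\psi(s_B^2),
\]
with $\Lambda_B^{\rm res}=0$ if $k=1$. The inequality follows by maximizing over $v$. Consequently
\begin{align}
\Lambda_B&=\frac{\xi^2}2-\frac{(\xi-\sqrt k\,\delta)^2}{2v}-\frac12\log v+\Lambda_B^{\rm res}\le G_B(Y)-\frac12\log v,\label{eq:GL}\\
\tilde\Lambda_B&:=\frac{\xi^2}2-\frac{(\xi-\sqrt k\,\delta)^2}2+\Lambda_B^{\rm res}\le G_B(Y).\label{eq:GLt}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:up_adapt}]
Let $k=\#J$ and $t=t_j+C$, so that $L\le t\le L+4\log L$ for large $L$. By Theorem \ref{thm:reduction}, \eqref{eq:GL} and $v\ge1$,
\[
\beta(\Phi;I,\theta)\le(1-\alpha)F_{k,\theta}(t)+C/L .
\]
We claim that $F_{k,\theta}(t)\le F_{m,\theta}(t)+C/\sqrt L$. We may assume $k<m$. Then \eqref{eq:inner} gives $m\ge L/2$ and $k\ge L/4$.

If $mD>4L$, then $kD\ge4L-8\ge2t$. Chebyshev's inequality and \eqref{eq:VD} give
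\[
F_{k,\theta}(t)\le\frac{4V}{kD^2}\le\frac{8(4D+2)}{kD}\le\frac CL .
\]
If $mD\le4L$, then $D\le8$, $v\le34$ and $(m-k)D\le8$. Write $W_m=W_k+W'$, where $W'$ is independent of $W_k$. By \eqref{eq:VD}, $\EE W'^2\le C$. Conditioning on $W'$ and using \eqref{eq:anti},
\[
F_{k,\theta}(t)-F_{m,\theta}(t)\le\PP(t-W'<W_k\le t)\le\PP(W'>t/2)+\frac{C\,\EE(1+|W'|)}{\sqrt t}\le\frac C{\sqrt L}.
\]
This proves the claim.

Combining the claim with Theorem \ref{thm:low_oracle} and \eqref{eq:anti}, we obtain
\begin{equation}\label{eq:regret}
\beta(\Phi;I,\theta)-\beta^*(m,\theta)\le\frac{1-\alpha}{2\sqrt{\pi L}}\Bigl(\frac52\log L-\log q_j+C\Bigr).
\end{equation}
For both choices in \eqref{eq:weights} we have $-\log q_j\le\log L+2\log\log L+C$. This gives \eqref{eq:up1}.

For $L\ge2\ell$, the bound \eqref{eq:up2} follows from \eqref{eq:up1}, whose right side decreases for large $L$. Now let $L=(1+x)\ell$ with $0\le x\le1$, and put $b=\frac72\log\ell-\log\log\ell\ge2\log\ell$. The weights of $\Phi^\ell$ satisfy
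\[
-\log q_j\le\log\ell-\log\log\ell+\frac x2\log\ell+C .
\]
So the bracket in \eqref{eq:regret} is at most $b(1+x/4)+C$. Since $1+x/4\le\sqrt{1+x}$, this proves \eqref{eq:up2}.
\end{proof}

\section{Proofs of Section \ref{sec:overview}}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
By definition, $\max_{\#I=m}\beta(\Phi^*;I,\theta)\ge\beta^*(m,\theta)$. So the first statement follows from Theorem \ref{thm:main}(a), (b) and \eqref{eq:anti}.

By Lemma \ref{lem:clt}, the error of the normal approximation to $F_{m,\theta}$ is at most $3(v-1)/(2\sqrt{mV})\le3/\sqrt{2m}$. It tends to zero if $m\to\infty$, and also if $v$ is bounded and $mV\ge\sqrt L$. If $mV<\sqrt L$, then $mD\le\sqrt L/2$, and both $F_{m,\theta}(L)$ and its approximation tend to $1$ by Chebyshev's inequality. For the last statement write
\[
\frac{mD-L}{\sqrt{mV}}=\bigl(\sqrt{mD}-\sqrt L\bigr)\,\frac{\sqrt{mD}+\sqrt L}{\sqrt{mV}} .
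\]
By \eqref{eq:VD}, the second factor is at least $1/\sqrt{2v}$, and it is bounded whenever the first factor is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}]
\emph{Upper bounds.} If a random variable has mean $M$ and variance at most $2M$, and $0\le t<M$, then it is at most $t$ with probability at most
\begin{equation}\label{eq:cheb}
\frac{2M}{(M-t)^2}\le\frac2{(\sqrt M-\sqrt t)^2}.
\end{equation}
The test that rejects if $\max_{I\in\cA_m}\Lambda_I>L-\log\alpha$ has level $\alpha$ by Markov's inequality. By \eqref{eq:VD}, we can apply \eqref{eq:cheb} to $\Lambda_I$ with $M=mD$. This gives the first half of (a).

For (b), let $k=\#J$. Under $\PP_{I,\theta}$ the variable $\tilde\Lambda_J$ has mean $K_J=(k\delta^2+(k-1)\psi(v))/2$. Its variance is $k\delta^2v+(k-1)(v-1)^2/2\le2K_J$. By \eqref{eq:inner}, $K_J\ge(1-4/L)K$. Since $\sqrt{t_j+C}=\sqrt L+o(1)$, we get $\sqrt{K_J}-\sqrt{t_j+C}\to\infty$. Now (b) follows from Theorem \ref{thm:reduction}, \eqref{eq:GLt} and \eqref{eq:cheb}.

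\smallskip\noindent\emph{Lower bounds.} For $I\in\cA_m$, let $Q_I$ be the mixture of $\PP_{I,(\delta',v)}$ over $\delta'\sim\mathcal N(\delta,(1-v)/m)$. Under $Q_I$, the variable $\sqrt m\,\bar Y_I$ is $\mathcal N(\sqrt m\,\delta,1)$. It is independent of the residuals on $I$, whose law does not depend on $\delta'$. Hence $\log(dQ_I/d\PP_0)=\tilde\Lambda_I$. Under $Q_I$ this variable has mean $K$ and variance $m\delta^2+(m-1)(v-1)^2/2\le2K$.

Apply Lemma \ref{lem:mix} to the $Q_I$, with equal weights and $\tau=L-\sqrt L$. The variance in that lemma is at most $e^\tau/N\le2e^{-\sqrt L}$. Under the assumption of (c), $K\le L$ eventually and $\tau-K\ge\sqrt L(\sqrt L-\sqrt K-1)$. So $Q_I(\tilde\Lambda_I\le\tau)\to1$ by Chebyshev's inequality. The type II error, averaged over $I$ and $\delta'$, is therefore at least $1-\alpha-o(1)$. The prior probability of $|\delta'-\delta|>u_n/\sqrt m$ tends to zero, which proves (c).

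The same argument with $\PP_{I,\theta}$, $\Lambda_I$ and $mD$ in place of $Q_I$, $\tilde\Lambda_I$ and $K$ gives $\liminf\beta^*\ge1-\alpha$ in the second half of (a). The constant test $\Phi\equiv\alpha$ shows that $\beta^*\le1-\alpha$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{bb90} M.~V. Burnashev and I.~A. Begmatov. On a problem of detecting a signal that leads to stable distributions. \emph{Theory Probab. Appl.} 35 (1990), 556--560.
\bibitem{cw13} H.~P. Chan and G.~Walther. Detection with the scan and the average likelihood ratio. \emph{Statist. Sinica} 23 (2013), 409--428.
\bibitem{cgs11} L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{ds01} L.~D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29 (2001), 124--152.
\bibitem{emw} F.~Enikeeva, A.~Munk and F.~Werner. Bump detection in heterogeneous Gaussian regression. \emph{Bernoulli} 24 (2018), 1266--1306. Constants and conjectures are quoted from arXiv:1504.07390.
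\bibitem{fef18} A.~T.~M. Fisch, I.~A. Eckley and P.~Fearnhead. A linear time method for the detection of point and collective anomalies. arXiv:1806.01947.
\bibitem{fms14} K.~Frick, A.~Munk and H.~Sieling. Multiscale change point inference. \emph{J. R. Stat. Soc. Ser. B} 76 (2014), 495--580.
\bibitem{is03} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{kmw20} C.~K\"onig, A.~Munk and F.~Werner. Multidimensional multiscale scanning in exponential families: limit theory and statistical consequences. \emph{Ann. Statist.} 48 (2020), 655--678.
\bibitem{np09} I.~Nourdin and G.~Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} 145 (2009), 75--118.
\bibitem{psm17} F.~Pein, H.~Sieling and A.~Munk. Heterogeneous change point inference. \emph{J. R. Stat. Soc. Ser. B} 79 (2017), 1207--1227.
\bibitem{ppv10} Y.~Polyanskiy, H.~V. Poor and S.~Verd\'u. Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 56 (2010), 2307--2359.
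\bibitem{rw13} C.~Rivera and G.~Walther. Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. \emph{Scand. J. Stat.} 40 (2013), 752--769.
\bibitem{sac16} J.~Sharpnack and E.~Arias-Castro. Exact asymptotics for the scan statistic and fast alternatives. \emph{Electron. J. Stat.} 10 (2016), 2641--2684.
\bibitem{wp22} G.~Walther and A.~Perry. Calibrating the scan statistic: finite sample performance versus asymptotics. \emph{J. R. Stat. Soc. Ser. B} 84 (2022), 1608--1639.
\end{thebibliography}

\end{document}
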